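\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Til}{\mathrm{Til}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
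\newcommand{\cC}{\mathcal{C}}
\newcommand{\gen}[1]{\langle#1\rangle}

\begin{document}

\title{Maximal $\PSL_2$ Subgroups of $E_7$ and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximal subgroups with socle $\PSL_2(p^a)$ of the almost simple groups with socle $E_7(p^b)$, for all $p$, and $E_8(p^b)$, for all $p\geq 7$. They all come from positive-dimensional subgroups of the algebraic group. For $E_7$ this removes the last two exceptions, $p^a=7,8$, from a theorem of Craven, and so finishes the classification of the maximal subgroups of $E_7(2^b)$.

For $p\geq 7$ we prove more: every irreducible homomorphism from $\SL_2(p^a)$ to an exceptional algebraic group of characteristic $p$ extends to the algebraic group $\SL_2$, with no bound on $p^a$. The group $E_8$ in characteristics $2$, $3$ and $5$ is not treated.
\end{abstract}

\maketitle

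\section{Introduction}

The maximal subgroups of the finite exceptional groups of Lie type are known apart from certain almost simple ones, and the largest family of candidates consists of the groups $\PSL_2(p^a)$ in the defining characteristic. Following Seitz and Testerman \cite{ST90}, one expects that a maximal subgroup with such a socle always comes from a positive-dimensional subgroup of the algebraic group (see \cite[Conjecture 3.3]{C1}).

For $F_4$, $E_6$, ${}^2\!E_6$ and $E_7$ this was proved by Craven \cite{C1}, using a theorem of Burness and Testerman \cite{BT}, with the possible exceptions $p^a=7,8,25$ for $E_7$. In \cite{C3} he removed the case $p^a=25$, and dealt with $p^a=8$ for the groups $E_7(2)$ and $E_7(4)$. Much less is known for $E_8$. There the statement holds if $p>113$ \cite{ST90}, if $p^a>1312\cdot\gcd(2,p-1)$ \cite{LS98,La14}, and under various assumptions on the unipotent class meeting the subgroup (see \cite{ST97}, \cite{BT} and \cite[Section 6.1]{C1}).

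Our main theorem has no exceptions for $E_7$, and includes $E_8$ in every good characteristic.

\begin{theorem}\label{thm:main}
Let $G$ be one of the simple groups $F_4(p^b)$, $E_6(p^b)$, ${}^2\!E_6(p^b)$, $E_7(p^b)$ and $E_8(p^b)$, with $p\geq7$ in the last case, and let $\bar G$ be almost simple with socle $G$. Every simple subgroup $K\cong\PSL_2(p^a)$ of $G$ is strongly imprimitive. If $N_{\bar G}(K)$ is an almost simple maximal subgroup of $\bar G$, then one of the following holds:
\begin{enumerate}
\item $G=F_4(p^b)$, $p\geq13$ and $a=b$;
\item $G=E_7(p^b)$, $p\geq17$ and $a=b$;
\item $G=E_7(p^b)$ and $a=7b$;
\item $G=E_8(p^b)$, $p\geq23$ and $a=b$.
\end{enumerate}
In (3) the subgroup $K$ comes from a subgroup $A_1^7$ of the algebraic group, and in the other cases from a maximal subgroup $A_1$.
\end{theorem}

Strong imprimitivity is defined in Section \ref{sec:notation}. The new content of Theorem \ref{thm:main} lies in the next two results. The first is an analogue of Steinberg's restriction and tensor product theorems. Write $g^{(p^j)}$ for the matrix obtained from $g$ by raising each entry to the power $p^j$. A homomorphism from $\SL_2$ to a simple algebraic group is \emph{good}, in the sense of Seitz, if it is non-trivial and its weights on the adjoint module are at most $2p-2$.

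\begin{theorem}\label{thm:extension}
Let $\bG$ be an adjoint simple algebraic group of exceptional type over $k=\bar\F_p$, with $p\geq7$. Let $\rho:\SL_2(p^a)\to\bG$ be a homomorphism whose image lies in no proper parabolic subgroup. There are unique rational homomorphisms $\theta_0,\dots,\theta_{a-1}:\SL_2(k)\to\bG$, each good or trivial and with pairwise commuting images, such that
\[ \rho(g)=\prod_{j=0}^{a-1}\theta_j\big(g^{(p^j)}\big)\qquad(g\in\SL_2(p^a)).\]
The image of $\rho$ is strongly imprimitive.
\end{theorem}

\begin{theorem}\label{thm:e7}
Every subgroup $\SL_2(8)$ of the algebraic group $E_7$ in characteristic $2$ is strongly imprimitive.
\end{theorem}

For $p=2$, the group $\PSL_2(8)$ is the only candidate left undecided by \cite[Theorem 1.1]{C3}. Hence we obtain the following.

\begin{corollary}
The tables in \cite{C3} contain all maximal subgroups, not containing the socle, of the almost simple groups with socle $E_7(2^b)$.
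\end{corollary}

We do not prove the conjecture for $E_8$ with $p\leq5$, where the results on unipotent elements that we need are not available. Given \cite{LS98,La14}, and \cite{C2} for $\mathrm{Alt}(5)$, what remains of the problem for $\PSL_2$ is $E_8$ with seventeen values of $p^a$: these are $2^3,\dots,2^{10}$, $3^2,\dots,3^7$ and $5^2,5^3,5^4$.

\medskip

Our strategy does not involve listing the possible composition factors of the adjoint module, and it needs no computer calculations beyond those in the results that we quote. For $p\geq7$ we first show that any $3$-dimensional simple submodule of the adjoint module forces the subgroup into a proper connected subgroup. If $a=1$ the Green correspondence nearly always supplies such a submodule. If $a\geq2$ we find instead a submodule that is stable under a one-parameter subgroup. For $\SL_2(8)$ we start from the action on the $56$-dimensional module found in \cite{C1}, and use a vector that the alternating form attaches to each involution.

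Several ideas here have earlier sources. Treating $3$-dimensional submodules as subalgebras goes back to Ryba \cite{Ry}, and is used in \cite{C1,BT}. Looking for positive-dimensional subspace stabilizers is the method of \cite{LS98,C1}. Lemma \ref{lem:normalform} is a finite version of the description of one-parameter subgroups by commuting nilpotent elements in \cite{SFB,So}. The case of $\SL_2(8)$ is approached through its Borel subgroup in \cite{C3} too.

Section \ref{sec:notation} contains notation and quoted results. Sections \ref{sec:sylow} and \ref{sec:three} deal with Sylow $p$-subgroups and $3$-dimensional submodules respectively. Theorem \ref{thm:extension} is proved in Section \ref{sec:good} and Theorem \ref{thm:e7} in Section \ref{sec:two}, and we deduce Theorem \ref{thm:main} in Section \ref{sec:end}.

\section{Notation and Preliminaries}\label{sec:notation}

Throughout, $k=\bar\F_p$, $q=p^a$ and $H=\SL_2(q)$, and $\bG$ is a simple algebraic group of exceptional type over $k$. A subgroup is \emph{$\bG$-irreducible} if it lies in no proper parabolic subgroup. It is \emph{$\bG$-completely reducible} if it lies in a Levi subgroup of every parabolic subgroup containing it. Let $\Aut^+(\bG)$ be generated by the inner, graph and field automorphisms, as in \cite[Chapter 3]{C1}. A finite subgroup $K$ is \emph{strongly imprimitive} if it lies in a proper, closed, positive-dimensional subgroup that is stable under $N_{\Aut^+(\bG)}(K)$. A finite subgroup that is not $\bG$-irreducible is strongly imprimitive \cite[Proposition 4.2]{C1}.

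In $\SL_2(k)$ put
\[u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad h(s)=\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\]
Let $U=u(\F_q)$, $T=h(\F_q^\times)$ and $B=UT$. A vector has \emph{weight} $n$ if $h(s)$ acts on it as $s^n$; for $H$ this is read modulo $q-1$. Write $L(n)$, $V(n)$ and $\Til(n)$ for the simple, Weyl and indecomposable tilting modules of $\SL_2(k)$ of highest weight $n$. The simple $kH$-modules are the $L(n)$ for $0\leq n\leq q-1$, and the $U$-fixed vectors of $L(n)$ form a line of weight $n$.

Distinct conjugates of $U$ intersect trivially, and $B=N_H(U)$. This gives the following standard facts (see \cite[Section 10]{Al} for the second).

\begin{lemma}\label{lem:TI}
Let $M$ be a $kH$-module.
\begin{enumerate}
\item Restriction $H^i(H,M)\to H^i(B,M)$ is bijective for $i\geq1$.
\item If $W$ is a non-projective simple $kH$-module and $W{\downarrow_B}$ is a summand of $M{\downarrow_B}$, then $W$ is a summand of $M$.
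\end{enumerate}
\end{lemma}

\emph{From here to the end of Section \ref{sec:good}, $p\geq7$ and $\bG$ is adjoint.} The Lie algebra $\g$ is an irreducible $\bG$-module, and its Killing form $\kappa$ is non-degenerate. The formula $\kappa(\pi(f),y)=\tr(f\circ\ad y)$ defines a $\bG$-map $\pi:\End(\g)\to\g$ with $\pi(\ad x)=x$. All centralizers in $\bG$ are smooth. In particular, a $\bG$-irreducible subgroup, having finite centralizer, fixes no non-zero vector of $\g$.

The next result is due to Seitz \cite[Theorems 1.1--1.3]{Se}; see also McNinch \cite{Mc}.

\begin{proposition}\label{prop:seitz}
Let $0\neq e\in\g$ satisfy $e^{[p]}=0$.
\begin{enumerate}
\item There is a good homomorphism $\theta$ such that $t\mapsto\theta(u(t))$ has tangent vector $e$. We have $C_\bG(e)=Q\rtimes R$, where $Q$ is the unipotent radical and $R=C_\bG(\im\theta)$, and $\theta$ is unique up to $Q$-conjugacy.
\item The map $\eps_e(t)=\theta(u(t))$ depends only on $e$, and $C_\bG(\eps_e(t))=C_\bG(e)$ for $t\neq0$. Putting $\eps_0=1$, the map $e\mapsto\eps_e(1)$ is a bijection from $\{e\in\g:e^{[p]}=0\}$ to $\{g\in\bG:g^p=1\}$.
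\item The module $\g$ is tilting for $\theta$. If $\g_i$ is its weight space of weight $i$, then $C_\bG(e)$ stabilizes each $\g_{\geq i}=\bigoplus_{j\geq i}\g_j$.
\end{enumerate}
\end{proposition}

By (2) and smoothness, $e$ and $e'$ commute if and only if $\eps_e(1)$ and $\eps_{e'}(1)$ do, and then so do all $\eps_e(t)$ and $\eps_{e'}(t')$. The \emph{height} $m(e)\leq 2p-2$ is the largest $i$ with $\g_i\neq0$. Write $\sum_n t^ne^{(n)}$ for the action of $\eps_e(t)$ on $\g$. Then $e^{(1)}=\ad e$, and $e^{(n)}$ raises weights by $2n$, so vanishes for $n>m(e)$.

For $n\leq p-1$ we have $\Til(n)=L(n)$. For $p\leq n\leq2p-2$, both $e$ and $\eps_e(1)$ act on $\Til(n)$ with two Jordan blocks of size $p$, and the kernel of $e$ has weights $n$ and $2p-2-n$.

The following facts are read off from the weighted Dynkin diagrams and component groups in \cite[Section 13.1]{Ca}, and from the Jordan blocks in \cite{La95}.

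\begin{lemma}\label{lem:tables}
Let $e$ be as in Proposition \ref{prop:seitz}.
\begin{enumerate}
\item We have $m(e)\leq2p-4$, unless $p=7$ and $e$ lies in the class $A_6$ or $A_6+A_1$. These classes have dimension at least $114$ in $E_7$ and at least $210$ in $E_8$.
\item If $m(e)\geq10$ then $\dim\g_{m(e)}\leq4$.
\item If $\eps_e(1)$ has no Jordan block on $\g$ of size between $2$ and $p-2$, then $R$ is connected and $e$ is regular in a Levi subgroup (possibly $\bG$) of one of the following types.
\begin{center}
\begin{tabular}{cccccc}
\hline $p$&$7$&$11$&$13$&$19$&$31$\\
\hline Type&$G_2,B_3,C_3,D_4,A_5,A_6$&$D_6$&$F_4,E_6,D_7$&$E_7$&$E_8$\\ \hline
\end{tabular}
\end{center}
\end{enumerate}
\end{lemma}

We also use the following four results. Recall that $p$ is good for $\bG$, and is not a torsion prime.

\begin{theorem}\label{thm:quoted}\leavevmode
\begin{enumerate}
\item \textup{(Levy--McNinch--Testerman \cite{LMT})} A subalgebra of $\g$ consisting of nilpotent elements lies in the nilradical of a Borel subalgebra.
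\item \textup{(Martin \cite{Ma}; see also \cite{BMR})} The homomorphisms from a finite group to $\bG$ with $\bG$-irreducible image form finitely many $\bG$-orbits, each of them closed.
\item \textup{(Liebeck--Seitz \cite[Theorem 1]{LS03})} If $\theta:\SL_2(k)\to\bG$ has $\bG$-completely reducible image, then $\theta(g)=\prod_{l\geq0}\theta_l(g^{(p^l)})$ for unique homomorphisms $\theta_l$ with commuting images, each good or trivial and almost all trivial.
\item \textup{(Burness--Testerman \cite[Theorem 1]{BT})} A $\bG$-irreducible subgroup $\PSL_2(p)$ that contains a regular unipotent element lies in a connected subgroup of type $A_1$.
\end{enumerate}
\end{theorem}

\section{The Image of a Sylow $p$-Subgroup}\label{sec:sylow}

We begin with a normal form for additive subgroups of $\bG$.

\begin{lemma}\label{lem:normalform}
Let $f:\F_q\to\bG$ be a homomorphism from the additive group. There are unique pairwise commuting $e_0,\dots,e_{a-1}\in\g$, with $e_j^{[p]}=0$, such that
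\[f(t)=\prod_{j=0}^{a-1}\eps_{e_j}(t^{p^j})\qquad(t\in\F_q).\]
\end{lemma}
\begin{proof}
Given such an expression, we have
\[\pi(\mathrm{Ad}f(t))=\sum_{n_0,\dots,n_{a-1}}t^{\sum n_jp^j}\,\pi\Big(\prod_je_j^{(n_j)}\Big).\]
Use the grading attached to $e_j$. The operators $e_i^{(n_i)}$ preserve its filtration, by Proposition \ref{prop:seitz}(3). So if $n_j\geq p$ the product raises the filtration by at least $2p$, and its image under $\pi$ lies in $\g_{\geq2p}=0$. The right-hand side is therefore a polynomial of degree less than $q$, in which $t^{p^j}$ has coefficient $e_j$. This proves uniqueness.

For existence we count. Let $C=C_\bG(\im f)$, let $\Omega=\{g\in Z(C):g^p=1\}$, and let $\af$ be the set of $C$-fixed $x\in\g$ with $x^{[p]}=0$. Then $\im f\leq\Omega$. By Proposition \ref{prop:seitz}(2), $x\mapsto\eps_x(1)$ is a bijection $\af\to\Omega$, and $\eps_x(k)\leq\Omega$ for $x\in\af$. In particular the elements of $\af$ commute.

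Take a split Frobenius map $\sigma$, over a finite field containing $\F_q$, that fixes $\im f$ pointwise. By the uniqueness in Proposition \ref{prop:seitz} the bijection commutes with $\sigma$, so $|\af^\sigma|=|\Omega^\sigma|$. The formula in the statement defines an injection $(\af^\sigma)^a\to\Hom(\F_q,\Omega^\sigma)$. Both sets have size $|\Omega^\sigma|^a$, so $f$ is in the image.
\end{proof}

Now let $\rho:H\to\bG$ have $\bG$-irreducible image, and let $e_0,\dots,e_{a-1}$ be attached to $t\mapsto\rho(u(t))$. They are fixed by $U$ and are not all zero. By uniqueness, $e_j$ has weight $2p^j$. Composing $\rho$ with a field automorphism permutes the $e_j$ cyclically.

\begin{lemma}\label{lem:height}
If $a\geq2$ then some $e_j$ is zero or has height at most $2p-4$.
\end{lemma}
\begin{proof}
Otherwise $p=7$, and both $e_0$ and $e_1$ lie in class $A_6$ or $A_6+A_1$, by Lemma \ref{lem:tables}(1). For $s\in k$, let $\rho_s:B\to\bG$ agree with $\rho$ on $T$ and be given on $U$ by $(e_0,se_1,e_2,\dots)$. Putting $s=1+\delta$ gives a homomorphism $B\to\bG(k[[\delta]])$.

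This homomorphism extends to a lift of $\rho$ on all of $H$. Indeed, suppose that it has been extended modulo $\delta^n$. The obstruction to lifting the extension modulo $\delta^{n+1}$ lies in $H^2(H,\g)$. It vanishes on $B$, so is zero by Lemma \ref{lem:TI}(1). A lift differs on $B$ from the given map by a $1$-cocycle. This cocycle extends to $H$ by the same lemma, so the lift can be corrected.

The $\bG$-irreducible homomorphisms form an open subset of $\Hom(H,\bG)$, as flag varieties are complete. By Theorem \ref{thm:quoted}(2), the orbit of $\rho$ is open, so it contains the generic point of our lift. Thus $\rho_s$ is conjugate to $\rho|_B$ for all but finitely many $s$. By Lemma \ref{lem:normalform}, a conjugating element fixes $e_0$ and multiplies $e_1$ by $s$.

It follows that there is a cocharacter $\tau$ that fixes $e_0$ and acts on $e_1$ with positive weight. The Levi subgroup $C_\bG(\tau)$ contains $A_6$, so has at least $42$ roots, and $e_1$ lies in the nilradical of a corresponding parabolic subalgebra. Hence the class of $e_1$ has dimension at most $126-42$ in $E_7$ and at most $240-42$ in $E_8$. This contradicts Lemma \ref{lem:tables}(1).
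\end{proof}

\section{Three-Dimensional Submodules}\label{sec:three}

Let $\rho:H\to\bG$ have $\bG$-irreducible image. Our aim in this section and the next is to place $\rho(H)$ in a proper, closed, connected subgroup. If $\rho(-1)\neq1$ then $C_\bG(\rho(-1))^\circ$ is such a subgroup, because $H$ is generated by $p$-elements and the component group is a $2$-group. We therefore assume that $\rho(-1)=1$.

\begin{lemma}\label{lem:kempf}
Let $\alpha:V\to\g$ be a map of $kH$-modules. Let $Z$ be a closed subset of $\Hom_k(V,\g)$ that is stable under $\bG$ and under precomposition with $H$. If the closure of $\bG\alpha$ meets $Z$, then $\alpha\in Z$.
\end{lemma}
\begin{proof}
If not, Kempf's theorem \cite{Ke} attaches to $\alpha$ and $Z$ a proper parabolic subgroup $\bP(\alpha)$, with $\bP(g\alpha)=g\bP(\alpha)g^{-1}$ for $g\in\bG$. Precomposition with $x\in H$ is an automorphism of the $\bG$-variety $\Hom_k(V,\g)$ that preserves $Z$, so $\bP(\alpha\circ x)=\bP(\alpha)$. As $\rho(x)\alpha=\alpha\circ x$, the group $\rho(H)$ normalizes $\bP(\alpha)$, so lies in it. This is a contradiction.
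\end{proof}

\begin{lemma}\label{lem:abelian}
No $3$-dimensional simple submodule of $\g$ is an abelian subalgebra.
\end{lemma}
\begin{proof}
Suppose that $V$ is one, and let $\af$ be the restricted subalgebra that it generates. The nilpotent elements of $\af$ form an $H$-stable subalgebra. This is zero, by Theorem \ref{thm:quoted}(1) and Lemma \ref{lem:kempf} with $Z=0$. So $\af$ is toral, and lies in the Lie algebra $\mathfrak t$ of a maximal torus \cite{St}. By the Frattini argument $N_\bG(\af)/C_\bG(\af)$ is a section of the Weyl group, and so is $\PSL_2(q)$. Hence $q=7$ and $\bG$ is $E_7$ or $E_8$.

Let $\bX=C_\bG(\af)^\circ$, and let $\mathfrak z\supseteq V$ be the centre of $\Lie(\bX)$, which is an $H$-module. Since $\dim\mathfrak z\geq3$, the semisimple rank of $\bX$ is at most $5$. Thus $\mathfrak t$ is the orthogonal direct sum of $\mathfrak z$ and the span $\mathfrak t'$ of the coroots of $\bX$.

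The element $u(1)$ acts on $\mathfrak z$ as an element of order $7$ of the Weyl group that permutes the roots of $\bX$. This element is trivial on $\mathfrak t'$, since the rank is less than $6$. It is conjugate to a Coxeter element of $A_6$, so it has a Jordan block of size $7$ on $\mathfrak t$, and hence on $\mathfrak z$. As $\dim\mathfrak z\leq8$, the submodule $V$ is not a summand of $\mathfrak z$.

Since $\mathfrak z$ is self-dual, $V$ occurs twice in it as a composition factor, and the remaining factors are trivial. There are no extensions between $V$ and the trivial module for $\PSL_2(7)$. So $\mathfrak z$ is the sum of a $6$-dimensional module and trivial modules, which is incompatible with a block of size $7$.
\end{proof}

\begin{proposition}\label{prop:three}
If $\g$ has a $3$-dimensional simple submodule, then $\rho(H)$ lies in a proper, closed, connected subgroup of $\bG$.
\end{proposition}
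\begin{proof}
The submodule is isomorphic to $V=\slf_2(k)$, with $H$ acting by conjugation through some field automorphism. The bracket is an isomorphism $\Lambda^2V\to V$.

\medskip\noindent\textbf{Step 1}: \emph{There is an $H$-equivariant embedding $\alpha:V\to\g$ of restricted Lie algebras.}

For $\alpha\in A=\Hom_H(V,\g)$, define $\alpha^*\in A$ by $\alpha^*([x,y])=[\alpha(x),\alpha(y)]$. The map $\alpha\mapsto\alpha^*$ is homogeneous quadratic, and by Lemma \ref{lem:abelian} it has no non-trivial zero. It therefore induces an endomorphism of the projective space $\mathbb P(A)$, and every such endomorphism has a fixed point. After scaling we obtain $\alpha\neq0$ with $\alpha^*=\alpha$. (This is the classical argument for the existence of idempotents in non-associative algebras.)

The map $x\mapsto\alpha(x)^{[p]}-\alpha(x^{[p]})$ is $p$-semilinear and $H$-equivariant. Its image centralizes $\s=\alpha(V)$ and lies in the restricted subalgebra generated by $\s$, so is abelian. By Lemma \ref{lem:abelian} it is zero.

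\medskip\noindent\textbf{Step 2}: \emph{The variety $Y$ of restricted homomorphisms $V\to\g$ has only finitely many closed $\bG$-orbits.}

Embed $Y$ in $\g^3$, and $\g^3$ in $\End(\g)^3$. Suppose that all homogeneous $\GL(\g)$-invariants of positive degree vanish at a point of $\g^3$. Then that triple generates a subalgebra of nilpotent elements, so lies in the null cone for $\bG$ by Theorem \ref{thm:quoted}(1). By Hilbert's criterion, $k[\g^3]^\bG$ is finite over the image of the $\GL(\g)$-invariants. On $Y$, the values of these invariants depend only on the composition factors of $\g$ as a restricted $\slf_2$-module, and there are finitely many possibilities for those. So $Y$ has finite image in $\g^3/\!\!/\bG$, as claimed.

\medskip\noindent\textbf{Step 3}: \emph{Conclusion.}

The connected group $\Aut(V)=\PGL_2(k)$ permutes the closed orbits in $Y$, so it stabilizes each one. Lemma \ref{lem:kempf}, applied to their union, shows that $\bG\alpha$ is closed. Hence $N=N_\bG(\s)$ maps onto $\Aut(\s)$, and $N=N^\circ C$ with $C=C_\bG(\s)$.

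Let $g\in C$ be unipotent. Write $g=\varphi(x)$, where $\varphi$ is a Springer isomorphism from the nilpotent to the unipotent variety. Each $\varphi(tx)$ is centralized by $C_\bG(g)=C_\bG(x)$, so it acts trivially on $\Lie(C_\bG(g))=\g^g\supseteq\s$. Thus $g\in C^\circ$. It follows that $C/C^\circ$, and so $N/N^\circ$, has order prime to $p$. Therefore $\rho(H)\leq N^\circ$, and $N\neq\bG$ because $\g$ is irreducible.
\end{proof}

\section{The Proof in Characteristic At Least 7}\label{sec:good}

We keep the assumptions of the previous section.

\subsection{The prime field}

\begin{proposition}\label{prop:prime}
If $a=1$ then $\rho(H)$ lies in a proper, closed, connected subgroup of $\bG$.
\end{proposition}
\begin{proof}
Let $e=e_0$, and take $\theta$, $Q$ and $R$ from Proposition \ref{prop:seitz}. The stabilizer of the line $ke$ is $Q\rtimes(\theta(h(k^\times))R)$, and it contains the $p'$-group $\rho(T)$. Replacing $\theta$ by a $Q$-conjugate, we may assume that
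\[\rho(u(t))=\theta(u(t)),\qquad\rho(h(s))=\theta(h(s))c(s)\qquad(t\in\F_p,\ s\in\F_p^\times),\]
for a homomorphism $c:\F_p^\times\to R$.

\medskip\noindent\textbf{Case 1}: \emph{$u(1)$ has a Jordan block on $\g$ of size between $2$ and $p-2$.}

Then $\g$ has a $\theta$-summand $L(n)$ with $1\leq n\leq p-3$. Let $f$ be a $\theta$-equivariant projection onto it, and put $\s=d\theta(\slf_2)$. The pairing $(x,y)\mapsto\tr(f\circ\ad x\circ\ad y)$ gives an equivariant map $\g\to\s^*$. On $\s$ it is the trace form of $L(n)$, which is non-degenerate because $p\nmid n(n+1)(n+2)$. So there is a $\theta$-equivariant projection $\g\to\s$. The image of $c$ centralizes $\im\theta$, and averaging over it makes the projection $B$-equivariant. Thus $L(2){\downarrow_B}$ is a summand of $\g{\downarrow_B}$. Now apply Lemma \ref{lem:TI}(2) and Proposition \ref{prop:three}.

\medskip

In the remaining cases $e$ is as in Lemma \ref{lem:tables}(3). If $e$ is regular in $\bG$ then we apply Theorem \ref{thm:quoted}(4), so assume that it is not.

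\medskip\noindent\textbf{Case 2}: \emph{$e$ is not in the class $A_6$ of $E_7$.}

As $R$ is connected, the image of $c$ lies in a maximal torus $S$ of $R$. Then $B$ centralizes $\Lie(S)$, and $C_\bG(S)$ is a proper Levi subgroup of the type listed in Lemma \ref{lem:tables}(3). If this type is not $A_6$, its Cartan matrix is invertible modulo $p$, so $\kappa$ is non-degenerate on $\Lie(S)\neq0$. For $A_6$ in $E_8$, the space $\Lie(S)$ contains the coroot of a root orthogonal to $A_6$. In either case $B$ fixes a non-isotropic vector, so $\g{\downarrow_B}$ has a trivial summand. By Lemma \ref{lem:TI}(2) so does $\g$, which contradicts $\bG$-irreducibility.

\medskip\noindent\textbf{Case 3}: \emph{$p=7$ and $e$ is in the class $A_6$ of $E_7$.}

Here $u(1)$ has Jordan blocks $7^{19}$, so $\g$ is projective. It has no trivial submodule, and by Proposition \ref{prop:three} we may assume that it has no submodule $L(2)$. Then $\g$ is a sum of $x$ copies of the $14$-dimensional projective cover of $L(4)$ and $y$ copies of $L(6)$, where $2x+y=19$.

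Elements of orders $2$ and $3$ in $\PSL_2(7)$ have Brauer traces $2,-1$ on the first module and $-1,1$ on the second. So they have traces $4x-19$ and $19-3x$ on $\g$. In the adjoint group $E_7$, these traces lie in $\{-7,5,25\}$ and $\{-2,7,34,52\}$ respectively \cite[Section 2.2]{BT}. The first condition forces $x=3$ or $x=6$, and then the second fails.
\end{proof}

\subsection{Larger fields}

\begin{proposition}\label{prop:larger}
If $a\geq2$ then $\rho(H)$ lies in a proper, closed, connected subgroup of $\bG$.
\end{proposition}
\begin{proof}
Put $r=p^{a-1}$ and $e=e_{a-1}$. By Lemma \ref{lem:height}, after twisting $\rho$ we may assume that $e=0$ or $m(e)\leq2p-4$. Define one-parameter subgroups
\[\psi(t)=\prod_{j<a-1}\eps_{e_j}(t^{p^j}),\qquad\phi(t)=\eps_e(t^r)\psi(t)\qquad(t\in k),\]
so that $\phi(t)=\rho(u(t))$ for $t\in\F_q$. Write $\psi_n$ and $\phi_n$ for the coefficients of $t^n$ in their actions on $\g$. All of these operators and the $e^{(n)}$ commute. We have $\psi_i\psi_j=\binom{i+j}{i}\psi_{i+j}$, and likewise for the $e^{(n)}$. Since all heights are at most $2p-2$,
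\begin{equation}\label{eq:psi}\psi_n=0\quad\text{for }n>2r-2.\end{equation}

A non-zero $e_j$ generates a module with quotient $L(2p^j)$, of dimension $3$, so $\g$ is not a simple $kH$-module. It suffices to find a simple submodule $W$ such that
\begin{equation}\label{eq:goal}e^{(n)}W=0\quad\text{for all }n\geq3.\end{equation}
Indeed, for $v\in W$ the polynomial $\phi(t)v$ then has degree less than $4r<q$. It takes values in $W$ on $\F_q$, hence on $k$. The identity component of the stabilizer of $W$ thus contains $\rho(U)$ and is normalized by $\rho(H)$, so it contains $\rho(H)$.

If $e=0$ then any $W$ will do, so assume that $e\neq0$. We use the grading attached to $e$, and put $E=\ad e$, $D=e^{(p)}$ and $\nu=\sum_{t\in\F_q}u(t)\in kU$. Note that $\phi_n=0$ for $n\geq2q-2$.

\medskip\noindent\textbf{Step 1}: \emph{$e\notin\nu\g$.}

The element $\nu$ acts as $-\phi_{q-1}$, which equals $-e^{(p-1)}\psi_{r-1}$ by \eqref{eq:psi}. This is a scalar multiple of $E^{p-1}\psi_1^{p-1}\psi_{r-p}$. The $\psi_n$ preserve the filtration, and $\psi_1$ is nilpotent. By Lemma \ref{lem:tables}(2), the quotient $\g/\g_{\geq5-2p}$ has dimension at most $4$, so $\psi_1^{p-1}$ annihilates it. Hence $\nu\g\subseteq\g_{\geq3}$, whereas $e\in\g_2$.

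\medskip\noindent\textbf{Step 2}: \emph{$\g$ has a simple submodule $W\cong L(n)$ with $n\leq2r$.}

For a $T$-module $M$, write $M[n]$ for its space of weight $n$. As $\nu$ is self-adjoint for $\kappa$, the spaces $(\nu\g)[2r]$ and $(\nu\g)[-2r]$ have the same dimension. By Step 1 the first is properly contained in $\g^U[2r]$. So the map $x\mapsto\nu wx$ from $\g^U[2r]$ to $(\nu\g)[-2r]$ annihilates some $x\neq0$.

Let $I$ be the $(q+1)$-dimensional module induced from the character $2r$ of $B$, with its standard generator $\tilde x$. As $2r<q$, it maps onto $V(2r)$, with kernel of dimension $q-2r$. The vector $\nu w\tilde x$ is non-zero, $U$-fixed and of weight $-2r$, and it lies in this kernel since $2r<q-1$. The submodule that it generates has a quotient $L(q-1-2r)$, of dimension $(p-2)r=q-2r$, so is the whole kernel. Therefore $kHx$ is a quotient of $V(2r)$, and we take $W$ to be any simple submodule of it.

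\medskip\noindent\textbf{Step 3}: \emph{Conclusion.}

If $W\cong L(2r)$ then Proposition \ref{prop:three} applies, so assume that $W\cong L(n)$ with $n<2r$. Let $X=-\sum_{t\in\F_q^\times}t^{-r}u(t)\in kU$. On $L(n)$ this acts as the coefficient of $t^r$ in $u(t)$, so $X^2W=0$. On $\g$ it acts as $\phi_r+\phi_{r+q-1}$. By \eqref{eq:psi}, this gives
\[X=E+y+Dz,\qquad\text{where }y=\psi_r\text{ and }z=\psi_{r-1}.\]
Here $y^2=D^2=0$, and $z$ is nilpotent.

The tilting summands of $\g$ have highest weights at most $2p-4$. From their Jordan blocks we see that $\ker E^3\subseteq\g_{\geq-2}$. As $D\g_{\geq-2}\subseteq\g_{\geq2p-2}=0$, we have $\ker E^3\subseteq\ker D$.

Let $v\in W$. Since $X^2v=0$ and $y^2=0$, we have $(X-y)^3v=0$, that is,
\[E^3v=-3E^2zDv.\]
Suppose that $Dv\neq0$, and choose $i\geq0$ maximal with $Dz^iv\neq0$. Then $E^3z^iv=0$, so $Dz^iv=0$, a contradiction. Thus $Dv=0$ and $E^3v=0$. Each $e^{(n)}$ with $3\leq n<p$ is a multiple of $E^n$, and each with $p\leq n<2p$ is a multiple of $E^{n-p}D$. This proves \eqref{eq:goal}.
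\end{proof}

\subsection{Extending the homomorphism}

\begin{proposition}\label{prop:extend}
Let $p\geq7$ and let $\bX$ be any connected reductive group over $k$. Every homomorphism $\rho:H\to\bX$ with $\bX$-irreducible image extends to a rational homomorphism $\SL_2(k)\to\bX$.
\end{proposition}
\begin{proof}
We use induction on $\dim\bX$. The group $H$ is perfect with trivial Schur multiplier, and $\SL_2(k)$ is simply connected. So we may assume that $\bX$ is simple, and may change its isogeny type.

If $\bX$ is classical, then the natural module is either simple for $H$ or an orthogonal sum of non-degenerate simple modules. Each summand is some $L(n)$, whose $H$-invariant form is unique up to scalars and so is $\SL_2(k)$-invariant. Thus $\rho$ extends.

If $\bX$ is exceptional, then Propositions \ref{prop:prime} and \ref{prop:larger}, or the remark opening Section \ref{sec:three}, place $\rho(H)$ in a proper, closed, connected subgroup $\bX_1$. By the Borel--Tits theorem $\bX_1$ is reductive and $\rho(H)$ is $\bX_1$-irreducible, so induction applies.
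\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Consider expressions $\rho(g)=\prod_i\theta_i(g^{(p^{n_i})})$, where $0\leq n_i<a$ and the $\theta_i$ are non-trivial rational homomorphisms with pairwise commuting images. One exists by Proposition \ref{prop:extend}. Let $\|\theta\|$ be the sum of the squares of the weights of $\theta$ on $\g$. If $\theta$ and $\theta'$ have commuting images then $\|\theta\theta'\|=\|\theta\|+\|\theta'\|$, because $\theta(w)$ negates the weights of $\theta$ and preserves those of $\theta'$. Choose an expression with $\sum\|\theta_i\|$ minimal and, subject to this, with the fewest factors. The $n_i$ are distinct, as otherwise two factors could be merged.

The product of the images of the $\theta_i$ is $\bG$-irreducible. Each image is normal in it, so is $\bG$-completely reducible by \cite[Theorem 3.10]{BMR}. Theorem \ref{thm:quoted}(3) gives $\theta_i(g)=\prod_l\theta_{il}(g^{(p^l)})$. By uniqueness, each $\theta_{il}$ is centralized by $C_\bG(\im\theta_i)$, so substituting gives another expression for $\rho$. Since $\|\theta_i\|=\sum_lp^{2l}\|\theta_{il}\|$, minimality forces $\theta_i=\theta_{i0}$, which is good. This proves existence.

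In any expression as in the theorem, $\theta_j(u(t))=\eps_{e_j}(t)$ by Lemma \ref{lem:normalform}. The same argument applies to $wu(t)w^{-1}$, so the $\theta_j$ are unique.

Finally, let $\sigma\in\Aut^+(\bG)$ normalize $\rho(H)$. Then $\sigma\circ\rho=\rho\circ\beta$, where $\beta$ is the product of a field automorphism of $H$ and conjugation by an element of $\GL_2(q)$. Each side gives an expression of the required form for the same homomorphism, whose factors have images $\sigma(\im\theta_j)$ and $\im\theta_j$ respectively. By uniqueness $\sigma$ stabilizes $\prod_j\im\theta_j$, which is proper and of positive dimension.
\end{proof}

\section{The Proof for $E_7$ in Characteristic 2}\label{sec:two}

Now let $p=2$, let $\bG$ be simply connected of type $E_7$, and let $M$ be its $56$-dimensional module, with alternating form $(\,,\,)$. Suppose that $H=\SL_2(8)\leq\bG$ is not strongly imprimitive. The results of \cite[Chapter 12]{C1} show that
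\begin{equation}\label{eq:M}M{\downarrow_H}=L(7)\oplus P(3)\oplus P(5)\oplus P(6).\end{equation}
Here $P(n)$ is the projective cover of the $4$-dimensional module $L(n)$. It is uniserial, with factors of dimensions $4,2,1,2,1,2,4$. Weights are now read modulo $7$, and $T$ is transitive on the involutions of $U$.

\begin{lemma}\label{lem:dim7}
No proper closed subgroup of $\bG$ of dimension greater than $7$ contains $H$.
\end{lemma}
\begin{proof}
We use the list of maximal subgroups in \cite[Corollary 2]{LS04}. Apart from the normalizer of a maximal torus, none has $H$ involved in its component group. So if the lemma fails, $H$ lies in a parabolic subgroup or in one of $A_1D_6$, $A_7$, $A_2A_5$, $A_1F_4$ and $G_2C_3$. The first two possibilities make $H$ strongly imprimitive by \cite[Propositions 4.2 and 4.5]{C1}, as $A_1D_6$ centralizes a line of the simple adjoint module.

Every $H$-summand of $M$ has dimension divisible by $8$. This excludes $A_7$, $A_2A_5$ and $A_1F_4$, which have summands of dimensions $28$, $18$ and $4$ respectively.

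The composition factors of $G_2C_3$ on $M$ are self-dual, of dimensions $36,8,6,6$. A self-dual simple submodule of multiplicity one is a summand, and $36$ cannot be a summand. So there is a self-dual submodule of dimension $6$. Its $H$-socle is $4$-dimensional by \eqref{eq:M}, and is a summand by self-duality, which is impossible.
\end{proof}

\subsection{Singular vectors}

Let $\cC\subset M$ be the cone consisting of $0$ and the conjugates of a highest weight vector. It is an intersection of quadrics, and the associated projective variety has dimension $27$. We call its elements, and the subspaces contained in it, \emph{singular}.

For $0\neq x\in\cC$, the tangent space $\mathcal T_x$ is the sum of the first two levels, of dimensions $1$ and $27$, for the $E_6$-parabolic subgroup fixing $kx$. Hence $\mathcal T_x^\perp=\mathcal T_x$. If $y\in\cC\cap\mathcal T_x$ then $\gen{x,y}$ is singular, as we see by applying the centre of a Levi subgroup to $y$.

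If $u\in\bG$ is an involution then $m\mapsto(um,m)$ is additive. There is therefore a unique vector $v(u)$ with
\[(um,m)=(v(u),m)^2\qquad(m\in M).\]
It satisfies $v(gug^{-1})=gv(u)$.

\begin{lemma}\label{lem:v}
The vector $v(u)$ is singular, and lies in $\mathcal T_x$ for every non-zero singular vector $x$ fixed by $u$.
\end{lemma}
\begin{proof}
By \cite{AS}, $u$ is conjugate to a product of root elements from at most four of the factors of a subgroup $A_1^7$. For this subgroup, $M$ is an orthogonal sum of seven modules $2\otimes2\otimes2$, indexed by the lines of a Fano plane on the seven factors. On such a summand, $(um,m)$ vanishes identically unless $u$ involves all three factors. In that case the component of $v(u)$ is a highest weight vector of the summand. Four points contain at most one line, so $v(u)$ is zero or a weight vector, and hence is singular.

If $u$ fixes $x$ then it stabilizes the isotropic space $\mathcal T_x$. So $v(u)\in\mathcal T_x^\perp=\mathcal T_x$.
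\end{proof}

We have $P(6)\cong L(1)\otimes L(7)$. Its $U$-fixed space is spanned by a vector of weight $6$ in the socle and by the tensor product of the highest weight vectors, of weight $1$. The modules $P(5)$ and $P(3)$ are its Frobenius twists. Hence $M^U$ has a basis $x_0,\dots,x_6$, with $x_n$ of weight $n$, and $x_3,x_5,x_6$ lie in $4$-dimensional submodules. It also follows that every weight has multiplicity $8$ in $M$.

\begin{lemma}\label{lem:Lambda}
The space $\Lambda=\gen{x_0,x_1,x_2,x_4}$ is singular. Every singular $T$-eigenvector that is fixed by some involution of $U$ lies in $\Lambda$.
\end{lemma}
\begin{proof}
Suppose that one of $x_3,x_5,x_6$ is singular. Then the $4$-dimensional submodule containing it is spanned by four singular vectors. Its stabilizer has dimension at least $133-4\cdot27=25$, contrary to Lemma \ref{lem:dim7}. An eigenvector fixed by one involution of $U$ is fixed by all of them, so this proves the second statement.

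The vectors $v(u)$, for $1\neq u\in U$, are fixed by $U$. By Lemma \ref{lem:v} any two of them span a singular subspace. As $\cC$ is cut out by quadrics, their span is singular. This span is $T$-stable, so it suffices to show that $x_0,x_1,x_2,x_4$ all occur in $v(u)$ for $u=u(1)$. For $x_n$, we need a vector $m$ of weight $-n$ with $(um,m)\neq0$.

There are no homomorphisms between distinct summands in \eqref{eq:M}, so they are mutually orthogonal. On $L(7)$ the form is a non-zero multiple of the tensor product of the forms on the three $2$-dimensional factors. The lowest weight vector $m$ has $(um,m)\neq0$, so $x_0$ occurs.

The endomorphism ring of $P(6)$ is $2$-dimensional. So the form on $P(6)$ is $\lambda b_0+\mu b_1$, where $b_0$ is the tensor product form on $L(1)\otimes L(7)$ and $b_1$ is inflated from the top $L(6)$. Non-degeneracy gives $\lambda\neq0$. Let $m$ be the tensor product of the lowest weight vectors, which has weight $-1$. Then $b_0(um,m)\neq0$. The image of $m$ in $L(6)$ has weight $6$, so is $U$-fixed, and $b_1(um,m)=0$. Thus $x_1$ occurs, and by twisting so do $x_2$ and $x_4$.
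\end{proof}

\subsection{The stabilizer of $\Lambda$}

The singular $4$-spaces form a single $\bG$-orbit. The stabilizer $\bP\geq B$ of $\Lambda$ is a parabolic subgroup with Levi factor of type $A_3A_2A_1$. Let $M_2$ be the sum of the first two levels of $M$ for $\bP$. Then
\[M_2/\Lambda\cong C\otimes D,\]
where $C$ and $D$ are the natural modules for $A_2$ and $A_1$. Every vector of $M_2$ whose image is a tensor $c\otimes d$ is singular.

\begin{lemma}\label{lem:equation}
Let $u\in\bP$ be an involution acting trivially on $\Lambda$ and on $C\otimes D$, and let $f:C\otimes D\to\Lambda$ be induced by $u-1$. For $c,c'\in C$ and a basis $d,d'$ of $D$, we have
\[f(c\otimes d)\wedge f(c'\otimes d')+f(c\otimes d')\wedge f(c'\otimes d)=0.\]
\end{lemma}
\begin{proof}
We may assume that $C'=\gen{c,c'}$ has dimension $2$. Its stabilizer in $\bP$ lies in a $D_6$-parabolic subgroup. That subgroup stabilizes a $12$-space $\Sigma\subset M$, and preserves up to scalars a non-degenerate orthogonal form on $\Sigma$. For this form $\Lambda$ is totally singular, and $\Lambda^\perp/\Lambda=C'\otimes D$ carries the tensor product of the alternating forms on $C'$ and $D$.

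The map $u-1$ is self-adjoint on $\Sigma$. So the map $\Sigma/\Lambda^\perp\to\Lambda^\perp/\Lambda$ that it induces is the adjoint $f^*$ of $f|_{C'\otimes D}$. As $(u-1)^2=0$ we have $ff^*=0$, which is the displayed equation.
\end{proof}

\begin{lemma}\label{lem:weights}
Up to a field automorphism of $H$, the weights of $T$ on $C$ and $D$ may be taken to be either
\begin{enumerate}
\item[(I)] $\{3,5,6\}$ and $\{0,0\}$, or
\item[(II)] $\{3,6,6\}$ and $\{0,4\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the subgroup $A_7$, for which the weights of $M$ are $\pm(y_i+y_j)$, with $1\leq i<j\leq8$ and $\sum y_i=0$. We may assume that $T$ lies in the diagonal torus, and that $\Lambda$ has the weights $y_i+y_8$ for $i\leq4$. Then $C\otimes D$ has the weights $y_i+y_8$ and $-(y_i+y_j)$ for distinct $i,j\in\{5,6,7\}$.

On $T$, let $y_i+y_8$ take the values $0,1,2,4,\gamma_1,\gamma_2,\gamma_3$ for $i=1,\dots,7$, and put $\sigma=\gamma_1+\gamma_2+\gamma_3$. Then $y_8=-\sigma$, and $C\otimes D$ has weights $\gamma_i$ and $\gamma_i+4\sigma$. Interchanging the two weights of $D$ negates $\sigma$, and a field automorphism doubles it. So we may assume that $\sigma\in\{0,1\}$.

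Up to sign, the $28$ values $y_i+y_j$ consist of the ten numbers $0,1,2,4$ and $2\sigma+1,\dots,2\sigma+6$, together with
\[\gamma,\quad\gamma+4\sigma,\quad\gamma+2\sigma,\quad\gamma+2\sigma+1,\quad\gamma+2\sigma+2,\quad\gamma+2\sigma+4\]
for each $\gamma=\gamma_i$. Each weight has multiplicity $8$ in $M$. So the numbers of these values equal to $0,\pm1,\pm2,\pm3$ must be $4,8,8,8$ respectively.

Suppose that $\sigma=0$. The ten numbers include one zero. The six numbers include three zeros if $\gamma=0$, one if $\gamma\in\{3,5,6\}$, and none otherwise. The only triple with sum $0$ that gives three zeros is $\{3,5,6\}$.

Suppose that $\sigma=1$. The ten numbers contribute $(2,3,2,3)$, so the $\gamma_i$ must contribute $(2,5,6,5)$. The individual contributions are as follows.
\begin{center}
\begin{tabular}{cccccccc}
\hline $\gamma$&$0$&$1$&$2$&$3$&$4$&$5$&$6$\\ \hline
$0$&1&1&0&2&1&1&0\\
$\pm1$&1&1&3&1&3&1&2\\
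$\pm2$&1&2&2&2&0&3&2\\
$\pm3$&3&2&1&1&2&1&2\\ \hline
\end{tabular}
\end{center}
The triples with sum $1$ that give two zeros are $\{1,2,5\}$, $\{1,1,6\}$, $\{4,5,6\}$ and $\{3,6,6\}$. Their totals are $(2,5,7,4)$, $(2,4,6,6)$, $(2,6,5,5)$ and $(2,5,6,5)$, so only the last can occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:e7}]
The radical of $kU$ is generated by three commuting elements $X_1,X_2,X_4$, where $X_n$ raises weights by $n$. Let $u=u(1)$.

We first show that $U$ acts trivially on $C\otimes D$. If not, we claim that $(u-1)(C\otimes D)$ contains a non-zero tensor $c\otimes d$ of eigenvectors.

If $U$ acts non-trivially on $D$, take $d$ spanning $D^U$, and an eigenvector $c\in C^U$. Otherwise $U$ acts non-trivially on $C$. In case (I), the only possible non-zero maps between weight spaces of $C$ are $X_2:3\to5$, $X_1:5\to6$ and $X_4:6\to3$, and since the $X_n$ commute at most one of these occurs. In case (II) the only possibility is $X_4:6\to3$. So in both cases $(u-1)C$ is a $T$-stable line $kc$, and we take any eigenvector $d$. This proves the claim.

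An eigenvector of $M_2$ lifting $c\otimes d$ is singular and is not in $\Lambda$. It lies in $(u-1)M_2+\Lambda$, so is fixed by $u$. This contradicts Lemma \ref{lem:Lambda}.

Thus $U$ acts trivially on $C\otimes D$, and Lemma \ref{lem:equation} applies to $u$. By Lemma \ref{lem:Lambda}, $f$ annihilates no non-zero tensor $c\otimes d$ of eigenvectors. It maps a vector of weight $n$ into the span of the vectors of $\Lambda$ of weights $n+1$, $n+2$ and $n+4$. Explicitly,
\[0\mapsto\gen{x_1,x_2,x_4},\qquad3\mapsto\gen{x_0,x_4},\qquad5\mapsto\gen{x_0,x_2},\qquad6\mapsto\gen{x_0,x_1}.\]

\medskip\noindent\textbf{Case (I)}: Let $c,c'\in C$ have weights $5$ and $6$. Then $f$ maps $c\otimes D$ bijectively to $\gen{x_0,x_2}$. Choose the basis of $D$ so that $f(c\otimes d)=x_0$ and $f(c\otimes d')=x_2$. Lemma \ref{lem:equation} gives
\[x_0\wedge f(c'\otimes d')=x_2\wedge f(c'\otimes d).\]
Both values of $f$ here lie in $\gen{x_0,x_1}$, so $f(c'\otimes d)=0$. This is a contradiction.

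\medskip\noindent\textbf{Case (II)}: Let $d,d'$ have weights $0$ and $4$, let $c\in C$ have weight $3$, and let $C_6$ be the $2$-space of weight $6$ in $C$. Then $z=f(c\otimes d')$ is a non-zero element of $\gen{x_1,x_2,x_4}$, and $f$ maps $C_6\otimes d$ onto $\gen{x_0,x_1}$. For $c'\in C_6$, both $c\otimes d$ and $c'\otimes d'$ have weight $3$. So Lemma \ref{lem:equation} shows that $z\wedge x$ is a multiple of $x_0\wedge x_4$ for all $x\in\gen{x_0,x_1}$. Taking $x=x_1$ gives $z\in\gen{x_1}$, and then taking $x=x_0$ gives $z=0$. This final contradiction proves the theorem.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:end}

Regard $K$ as a subgroup of the adjoint algebraic group $\bG$. If $K$ is not $\bG$-irreducible then it is strongly imprimitive, as noted in Section \ref{sec:notation}. If $K$ is $\bG$-irreducible and $p\geq7$ then the same holds by Theorem \ref{thm:extension}. If $p\leq5$ then $\bG$ is not $E_8$, and \cite{C1} proves strong imprimitivity unless $\bG=E_7$ and $p^a$ is $25$ or $8$. These two cases are covered by \cite{C3} and Theorem \ref{thm:e7} respectively.

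Hence if $N_{\bar G}(K)$ is maximal, it is the normalizer of the fixed points of a positive-dimensional subgroup of $\bG$. Such maximal subgroups are given by \cite[Corollary 2]{LS04} and \cite[Table 5.1]{LSS}. For $F_4$, $E_6$ and $E_7$, those with socle $\PSL_2(p^a)$ are identified in \cite{C1}, and give cases (1) to (3). For $E_8$, no subgroup of maximal rank in these lists has such a socle. What remain are the three maximal subgroups of type $A_1$, which exist for $p\geq23$, $p\geq29$ and $p\geq31$ respectively. These give case (4), and Theorem \ref{thm:main} is proved.

\end{document}
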